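\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\as}{\alpha_s}
\newcommand{\ph}{\hat p}
\newcommand{\kh}{\hat\kappa}
\newcommand{\xh}{\hat x}
\newcommand{\Qh}{\hat Q}
\newcommand{\cd}{\!\cdot\!}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathbf T}
\newcommand{\zm}{\zeta_{\max}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A subtraction scheme with a single counter-event\\ for multiparton processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}\\
We construct a local subtraction scheme for next-to-leading order QCD calculations that needs at most one momentum mapping and one Born amplitude per real emission event, for any number $N$ of massless final state partons. The Nagy-Soper scheme needs $\sim N^2/2$ of each. The main ingredient is an explicit mapping that is correct in the soft limit of a parton and in all of its collinear limits at once. Used without phase space sectors, it gives a scheme with at most $N$ mappings. The subtraction terms are total derivatives in one radiation variable, so they can also be confined to disjoint sectors and still be integrated analytically. All integrated terms are given in closed form, with full colour and spin correlations, incoming hadrons and massive particles. We reproduce three known NLO corrections analytically and give the formulae for three jet production at lepton colliders.

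\section{Introduction}

Predictions for multijet final states need at least next-to-leading order (NLO) accuracy. The infrared singularities of the real emission contribution are usually removed by local counterterms, whose integrals are added to the virtual correction. Each counterterm contains a Born amplitude at mapped momenta. Every distinct mapping therefore produces a counter-event, on which amplitudes, cuts and observables must be evaluated again.

For $N$ massless final state partons, dipole subtraction \cite{CS,CDST} uses $\sim N^3/2$ mappings. Chung, Kr\"amer and Robens \cite{CKR} proposed a scheme with $\sim N^2/2$ mappings, based on the shower of Nagy and Soper \cite{NS}. Chung and Robens \cite{CR} extended it to any number of massless partons, with integrated terms that contain one- and two-dimensional numerical integrals. The completion to massive partons \cite{BCKW} is also semi-numerical. Other general schemes, such as \cite{Somogyi,LASS,Alaric}, likewise use at least one mapping for each collinear pair. The antenna mapping \cite{Kosower} covers two collinear limits of the emitted parton, and antennae with three hard radiators have been introduced for double emission \cite{FGM}. Mappings are reviewed in \cite{DDL}.

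Two kinds of existing methods have few counter-events per generated point. The Frixione-Kunszt-Signer (FKS) scheme \cite{FKS,MadFKS,Caletti} splits the real contribution into $O(N^2)$ integrals, fewer if the process has symmetries. Each integral has a single counter-event, but needs its own phase space parametrization. Forward branching \cite{GSW} and the recent multijet form \cite{HLLW} of projection to Born \cite{P2B} assign one Born configuration to each real event. There, the weight at Born kinematics contains a numerical integral of the real matrix element.

In this paper we obtain the following results.
\begin{itemize}
\item One mapping per emitted parton is enough for its soft limit and all of its initial and final state collinear limits. The mapping is a bijection with an explicit Jacobian. It gives a \emph{smooth scheme}, without sectors or step functions, that uses at most $N$ mappings. Within the class defined in Appendix \ref{app:bound}, this is optimal up to a factor of two.
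\item In a \emph{sector scheme} built on the same mapping, at most one counter-event and one Born amplitude occur at each real emission point. The subtraction term is a function on the real phase space, so any phase space generator can be used. No symmetry of the process is required.
\item In both schemes all integrated terms are known in closed form. They are constants times powers of invariants for massless emitters, and contain one dilogarithm for massive emitters.
\end{itemize}
We know of no earlier mapping with the first property, and of no scheme that combines the second with the third. We use several known devices: light-front variables \cite{LB}, the partial fractioning of the eikonal factor of \cite{CS}, and the absorption of the Jacobian into the counterterm \cite{Somogyi,DDL}. Restricting the support of counterterms goes back at least to \cite{NT}, and sectors are used to select antenna mappings in \cite{CM}.

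Section 2 fixes notation and assumptions. Section 3 contains the mapping, the subtraction terms and their integrals. Examples follow in Section 4, and we conclude in Section 5. The Appendix contains the estimates in the singular limits, the integrals for massive emitters and the bound on the number of mappings.

\section{General structure of the NLO calculation}\label{sec:gen}

We work in $D=4-2\eps$ dimensions. The beams have lightlike momenta $P_a$, $a=A,B$, and we set $U=P_A+P_B$ and $S=U^2$. Energies and angles refer to the rest frame of $U$. The incoming momenta are $p_a=x_aP_a$, with sum $Q$. A lepton beam has $x_a=1$, and sums and products over $a$ run over hadron beams only. The Born process has $m$ outgoing particles of arbitrary masses $m_i$ and the measure $dPS_m=\prod_a dx_a\,d\Phi_m(Q)$. Hatted symbols refer to the real emission process.

By a parton we mean any coloured particle. We assume that the Born process has at least two massless partons, incoming or outgoing. A Born configuration is \emph{resolved} if the Born amplitudes are regular there and the massless partons have nonzero energies and mutual angles.

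With jet functions $F^{(m)}$ and $F^{(m+1)}$, the NLO correction is
\begin{equation}\label{eq:nlo}
\sigma^{\rm NLO}=\int_{m+1}\!\Big[d\sigma^RF^{(m+1)}-d\sigma^AF^{(m)}\Big]_{\eps=0}
+\int_m\Big[d\sigma^V+d\sigma^C+\int_1d\sigma^A\Big]_{\eps=0}F^{(m)},
\end{equation}
where $d\sigma^C$ is the $\overline{\rm MS}$ collinear counterterm. We make the usual assumptions on the observable. The function $F^{(m)}$ is supported on a compact set of resolved configurations. The function $F^{(m+1)}$ admits at most one unresolved parton, and reduces to $F^{(m)}$ in the soft and collinear limits. For the estimates we take the jet functions and the parton densities $f$ to be Lipschitz continuous.

The only dynamical input is tree-level factorization \cite{CS,CDST}. For a soft gluon $j$, an outgoing collinear pair $(\ell,j)$, and an emission collinear to beam $a$, it reads
\begin{equation}\label{eq:fact}
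|\M_{m+1}|^2\to4\pi\as\mu^{2\eps}\,\langle\M_m|\,X\,|\M_m\rangle,\quad
X=-\sum_{\ell,k}\frac{\T_\ell\cd\T_k\;\ph_\ell\cd\ph_k}{\ph_j\cd\ph_\ell\;\ph_j\cd\ph_k},\quad
\frac{P}{\ph_j\cd\ph_\ell},\quad \frac{P}{y\,\ph_j\cd\ph_a},
\end{equation}
respectively. Here $P$ is the spin-dependent splitting function and $y$ is the momentum fraction that enters the hard process.

We use these limits with their standard accuracy, which also underlies \cite{FKS}. Let $E$ be the energy of $j$, which for a gluon pair is the softer gluon, and let $\theta$ be the opening angle. As a density with respect to $(dE/E)(d\theta/\theta)$, the real cross section differs from its soft approximation by $O(E)$ uniformly in $\theta$. It differs from its collinear approximation by $O(\theta)$ uniformly in the energy sharing.

\section{Light-front subtraction scheme: setup}

\subsection{Splitting functions}\label{sec:split}

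We group the singularities of a real emission process into \emph{channels} $c$. Each channel has one removed parton $j$ and one Born process. It consists of terms labelled by an emitter $\ell$, a timelike reference vector $R$ and a colour operator $C$.
\begin{itemize}
\item Every outgoing gluon $j$ defines one \emph{gluon channel}. It has a term for each ordered pair $\ell\ne k$ of Born partons, with
\[
R=p_\ell+p_k,\qquad C=C_{\ell k}=-\T_\ell\cd\T_k/\T_\ell^2,\qquad \sum_{k\ne\ell}C_{\ell k}=1 .
\]
\item Every remaining collinear pair $(\ell,j)$ defines one \emph{quark channel}. Either $\ell$ and $j$ are an outgoing massless quark and antiquark of the same flavour, or $\ell$ is incoming and $j$ is a massless quark or antiquark. The channel has a single term, with $R=U$ and $C=1$.
\end{itemize}
Channels whose Born amplitude vanishes identically are dropped.

Write $\ph_j=E\,n$ with $n=(1,\vec n)$. Let $e^\mu$, with $e^2=-1$, point along the part of $n$ orthogonal to $p_\ell$ and $R$. For massless outgoing emitters, with $\zeta$ the fraction carried by $j$, we use
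\begin{align}
P_{qg}&=C_F\Big[\frac{2(1-\zeta)}{\zeta}+(1-\eps)\zeta\Big],\qquad
P_{q\bar q}^{\mu\nu}=T_R\big[-g^{\mu\nu}-4\zeta(1-\zeta)e^\mu e^\nu\big],\nonumber\\
P_{gg}^{\mu\nu}&=2C_A\Big[-g^{\mu\nu}\frac{1-\zeta}{\zeta}+(1-\eps)\zeta(1-\zeta)e^\mu e^\nu\Big].\label{eq:Pout}
\end{align}
The full $g\to gg$ splitting function is $P_{gg}(\zeta)+P_{gg}(1-\zeta)$. For a massive emitter we take $P=2\T_\ell^2/\zeta$. For an incoming splitting $a'\to a$, with $y=1-\zeta$, the kernels $P^{a'a}$ are
\begin{align}
P^{qq}&=C_F\Big[\frac{1+y^2}{1-y}-\eps(1-y)\Big],\qquad
P^{gq}=T_R\Big[1-\frac{2y(1-y)}{1-\eps}\Big],\nonumber\\
P^{qg}&=(1-\eps)\,C_F\Big[-g^{\mu\nu}y+4\,\frac{1-y}{y}\,e^\mu e^\nu\Big],\label{eq:Pin}\\
P^{gg}&=2C_A\Big[-g^{\mu\nu}\Big(\frac{y}{1-y}+y(1-y)\Big)+2(1-\eps)\frac{1-y}{y}\,e^\mu e^\nu\Big].\nonumber
\end{align}
Every squared amplitude is averaged over its own incoming spins and colours. In a gluon channel all kernels behave as $2\T_\ell^2/\zeta$ for $\zeta\to0$.

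\subsection{Momentum mapping}

\subsubsection{From real emission to Born kinematics}

We describe the other $m$ outgoing particles by light-front variables with respect to the direction of the removed parton. With $\perp$ denoting the spatial components orthogonal to $\vec n$, set
\begin{equation}
\xi_i=\frac{n\cd\ph_i}{n\cd\Qh},\qquad \kh_i=\ph_{i\perp}-\xi_i\Qh_\perp,\qquad \sum_i\xi_i=1,\qquad\sum_i\kh_i=0 .
\end{equation}
Their squared invariant mass is $M^2(\kh)$, where
\begin{equation}
M^2(\kappa)=\ip{\kappa}{\kappa}+\sum_i\frac{m_i^2}{\xi_i},\qquad
\ip{\kappa}{\kappa'}=\sum_i\frac{\kappa_i\cdot\kappa_i'}{\xi_i},
\end{equation}
with a Euclidean product of transverse vectors. For the beams we define $\xi_a=n\cd P_a/n\cd U$. Each particle is given the weight
\[
r=1/\xi\quad\text{for massless partons, incoming or outgoing},\qquad r=1\quad\text{otherwise}.
\]
A parton collinear to $j$ has a large weight, and will therefore absorb $\ph_j$ without having been singled out in advance.

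On the space $\sum_i\kappa_i=0$ we define
\begin{equation}
(H\kappa)_i=r_i\kappa_i-\xi_i\sum_kr_k\kappa_k,\qquad\text{so that}\qquad
\ip{\kappa'}{H\kappa}=\sum_i\frac{r_i\,\kappa_i'\cdot\kappa_i}{\xi_i}.
\end{equation}
Thus $H$ is symmetric and $1\le H\le r_{\max}$, where $r_{\max}$ is the largest weight. The mapping $\pi_j$ keeps all $\xi_i$ fixed and sets
\begin{equation}\label{eq:map}
\kappa=(1+tH)\,\kh,\qquad x_a=\frac{\xh_a}{1+(1-\xh_a)\,t\,r_a}.
\end{equation}
The parameter $t$ is fixed by $M^2(\kappa)=Q^2$, that is,
\begin{equation}\label{eq:t}
M^2\big((1+tH)\kh\big)\prod_a\big[1+(1-\xh_a)\,t\,r_a\big]=\Qh^2 .
\end{equation}
The left side is a polynomial with non-negative coefficients. It is quadratic for lepton collisions and at most quartic in general, and it is non-constant outside a null set. At $t=0$ it equals $(\Qh-\ph_j)^2<\Qh^2$. Hence Eqn.~(\ref{eq:t}) has exactly one positive root.

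The Born momenta are then defined by
\begin{equation}\label{eq:mom}
n\cd p_i=\xi_i\,n\cd Q,\qquad p_{i\perp}=\kappa_i+\xi_iQ_\perp,\qquad p_i^2=m_i^2 .
\end{equation}
Their sum has the same $n$ component, transverse components and mass as $Q$, so it equals $Q$. The mapping takes $O(m)$ operations.

\subsubsection{From Born to real emission kinematics}

Take a Born configuration, a generic direction $n$ and any $t>0$, and write $\rho=1+tr$ for each particle. Solving Eqn.~(\ref{eq:map}) gives
\begin{equation}\label{eq:inv}
\kh_i=\frac{\kappa_i+\xi_ib}{\rho_i},\qquad
b=\frac{\sum_k\kappa_k(1-1/\rho_k)}{\sum_k\xi_k/\rho_k},\qquad
\xh_a=\frac{x_a\rho_a}{1+x_atr_a}.
\end{equation}
The energy of the emitted parton follows from
\begin{equation}\label{eq:E}
2E\;n\cd\Qh=\Qh^2-Q^2+\ip{\kappa}{\kappa}-\ip{\kh}{\kh}.
\end{equation}
The right side is positive and increases with $t$, and $x_a<\xh_a<1$. So every $t\in(0,\infty)$ gives a physical event. Up to null sets, the real phase space is therefore in bijection with the product of the Born phase space, the sphere of directions and the half line $t>0$.

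We call the curve with fixed Born momenta and fixed $n$ a \emph{ray}, and $\partial_t$ denotes the derivative along it. On a ray, all real momenta are rational functions of $t$.

\subsubsection{Phase space factorization}

The measure factorizes exactly:
\begin{equation}\label{eq:ps}
dPS_{m+1}=dPS_m\,\frac{E^{1-2\eps}\,J\,dt\,d\Omega_n}{2(2\pi)^{3-2\eps}},\qquad
J=\frac{G}{2\,n\cd\Qh}\,\Big[\prod_i\rho_i\sum_k\frac{\xi_k}{\rho_k}\Big]^{2-D}\prod_a\frac{\rho_a}{(1+x_atr_a)^2},
\end{equation}
with
\begin{equation}
G=2\ip{\kappa}{H\kh}+Q^2\sum_a\frac{(1-x_a)\,r_a}{\rho_a}.
\end{equation}

To derive this, recall that in light-front variables $d\Phi_m(K)=d\nu(\xi)\,d\kappa\,\delta(K^2-M^2(\kappa))$. Here $d\kappa$ is the flat measure on $\sum\kappa_i=0$, and $d\nu\propto\delta(1-\sum\xi_i)\prod d\xi_i/\xi_i$ does not depend on $K$. We take $K=\Qh-En$ and integrate over $E$ with the delta function, which gives $1/(2n\cd\Qh)$. Next we insert
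\[
1=\int_0^\infty dt\;G\;\delta\big(Q^2-M^2(\kappa)\big),
\]
where $G$ is the derivative of $M^2(\kappa)-Q^2$ with respect to $t$ at fixed $(\xh,\kh)$. Finally we change variables from $(\xh,\kh)$ to $(x,\kappa)$ at fixed $t$, $n$ and $\xi$, so that the new delta function rebuilds $d\Phi_m(Q)$.

The derivatives $d\xh_a/dx_a$ give the last product in Eqn.~(\ref{eq:ps}). In the variables $\kappa_i/\sqrt{\xi_i}$, the operator $1+tH$ is the compression of ${\rm diag}(\rho_i)$ to the hyperplane orthogonal to the unit vector $(\sqrt{\xi_i})$. By Cramer's rule its determinant is $\prod_i\rho_i\sum_k\xi_k/\rho_k$, for each of the $D-2$ transverse components. This proves Eqn.~(\ref{eq:ps}).

\subsubsection{Singular limits}\label{sec:limits}

We introduce the linearized energy
\begin{equation}\label{eq:omega}
\omega=J_0\,t,\qquad J_0=J\big|_{t=0}=\frac{2\ip{\kappa}{H\kappa}+Q^2\sum_a(1-x_a)r_a}{2\,n\cd Q},
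\end{equation}
which runs over $(0,\infty)$ on every ray. Appendix \ref{app:limits} proves the following statements, uniformly on compact sets of resolved Born configurations with $x_a<1$.

\begin{itemize}
\item[(S)] \emph{Soft region}, $\omega\to0$. Uniformly in $n$, we have $\ph_i=p_i+O(\omega)$ and, up to factors $1+O(\omega)$,
\[
E\simeq\omega,\qquad J\simeq J_0,\qquad n\cd\ph_i\simeq n\cd p_i .
\]
\item[(F)] \emph{Collinear to an outgoing massless parton $\ell$}, $\eta\equiv\rho_\ell\sqrt{\xi_\ell}\to0$. Set $z=1-\rho_\ell^{-2}$. Uniformly in $0<z<1$, and up to factors $1+O(\eta)$,
\[
E\simeq zE_\ell,\quad \hat E_\ell\simeq(1-z)E_\ell,\quad \omega\simeq2E_\ell(\rho_\ell-1),\quad J\simeq E_\ell(1-z)^{-\eps}\,\partial_tz .
\]
The opening angle of $\ph_\ell$ and $\ph_j$ is of order $\eta$.
\item[(I)] \emph{Collinear to beam $a$}, $\eta\equiv\sqrt{\xi_a}+t\to0$. Set $y=x_a/\xh_a$, so that $1-y=(1-x_a)tr_a/\rho_a$. Up to factors $1+O(\eta)$,
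\[
E\simeq E_a\frac{1-y}{y},\qquad\omega\simeq E_a(1-x_a)\,tr_a,\qquad J\simeq\frac{E_a}{y^2}\,\partial_t(1-y).
\]
\end{itemize}
In (F) and (I) all other momenta change by $O(\eta)$, and $n\cd\ph_\ell\simeq n\cd p_\ell$ for the emitter. The single mapping $\pi_j$ is thus correct in every singular limit of parton $j$.

\subsection{Subtraction terms}

\subsubsection{The smooth scheme}

For each term of a channel we define
\begin{equation}
\omega_R=\frac{p_\ell\cd R}{n\cd R},\qquad w=\frac{\omega}{\omega_R},\qquad
A=\frac{p_\ell\cd R-m_\ell^2}{n\cd p_\ell\;n\cd R}-\frac{m_\ell^2}{2(n\cd p_\ell)^2},
\end{equation}
and the splitting variable
\begin{equation}\label{eq:zeta}
\zeta=1-\frac1{(1+w/2)^2}\quad(\ell\text{ outgoing}),\qquad
\zeta=\frac{w}{1+w/(1-x_\ell)}\quad(\ell\text{ incoming}).
\end{equation}
Along a ray, $\zeta$ increases from $0$ to $\zm$, which is $1$ or $1-x_\ell$ respectively. The subtraction term is $d\sigma^A=dPS_{m+1}\sum_c\D_c$, with
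\begin{equation}\label{eq:D}
\D_c=\frac{N_{m+1}}{2Q^2}\,\frac{4\pi\as\mu^{2\eps}}{E^{1-2\eps}J}
\sum_{\rm terms}A\;\partial_t\zeta\;(\zeta\omega_R)^{-2\eps}(1-\zeta)^{\nu\eps}\,
\mathcal L(\zeta)\,\langle\M_m|\,C\,P(\zeta)\,|\M_m\rangle .
\end{equation}
Here $N_{m+1}$ is the symmetry factor of the real process. The exponent $\nu$ is $-1$, $0$ or $2$ for massless outgoing, massive or incoming emitters. The luminosity is $\mathcal L=\prod_af_a(x_a)$, except that for an incoming emitter $f_a(x_a)$ is replaced by $f_{a'}(x_a/(1-\zeta))/(1-\zeta)$. \emph{All terms of a channel share the Born momenta $\pi_j(\ph)$}, and hence the amplitude $|\M_m\rangle$ and the value of $F^{(m)}$.

We now check the limits. In region (S) we have $\zeta\omega_R\simeq E$ and $\partial_t\zeta/(\zeta J)\simeq1/E$ in every term of a gluon channel. Colour conservation gives
\[
\sum_{\ell\ne k}2\,\T_\ell^2\,C_{\ell k}\,A=-\sum_{\ell,k}\T_\ell\cd\T_k\,\frac{p_\ell\cd p_k}{n\cd p_\ell\;n\cd p_k},
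\]
so $\D_c$ reproduces the soft limit in Eqn.~(\ref{eq:fact}).

In regions (F) and (I), only the terms with emitter $\ell$ have a collinear pole. For these, $\omega_R\simeq E_\ell$ and $A\simeq E_\ell/n\cd p_\ell$, whatever $R$ is. In (F), Eqn.~(\ref{eq:zeta}) then gives $\zeta\simeq z$, $1-\zeta\simeq1-z$ and $\partial_t\zeta\simeq\partial_tz$. In (I) the same relations hold with $1-y$ in place of $z$. The colour operators sum to one, and we find
\[
\frac{\D_c}{N_{m+1}}\to\frac{4\pi\as\mu^{2\eps}}{2\Qh^2}\prod_af(\xh_a)\;\langle\M_m|P|\M_m\rangle\times
\begin{cases}1/(\ph_j\cd\ph_\ell)&\text{in (F)},\\ 1/(y\,\ph_j\cd\ph_a)&\text{in (I)}.\end{cases}
\]
The vector $e$ tends to the transverse direction of the splitting, up to a sign and a multiple of $p_\ell$ that drops out by the Ward identity. For two collinear outgoing gluons, the two channels add up to the full splitting function. All collinear limits in Eqn.~(\ref{eq:fact}) are therefore reproduced, including spin correlations.

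The smooth scheme uses at most $N$ mappings, and one Born amplitude per channel.

\subsubsection{The sector scheme}\label{sec:sector}

Multiplied by the measure (\ref{eq:ps}), each term of Eqn.~(\ref{eq:D}) takes the form $h(\zeta)\,\partial_t\zeta\,dt$ along a ray, where $h$ has no other dependence on $t$. Its integral depends only on the end points of $\zeta$. We may therefore deform $\zeta$ so that it reaches its final value on the boundary of a sector and stays constant outside. We do not need to know where the ray crosses that boundary, or how often.

On the real phase space we define the distances
\begin{equation}
d_c=E_j\min_\ell\,(1-\cos\theta_{j\ell})\quad\text{(gluon channel)},\qquad
d_c=\sqrt S\,(1-\cos\theta_{j\ell})\quad\text{(quark channel)},
\end{equation}
where the minimum runs over all other massless partons, including incoming ones. Let $\bar d_c$ be the smallest distance among the other channels, or $\infty$ if there are none, and set
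\begin{equation}
\chi_c=\frac1{1+t}\,\max\Big(0,\;\frac{1-d_c/\bar d_c}{1+d_c/\bar d_c}\Big).
\end{equation}
The sector scheme follows from Eqn.~(\ref{eq:D}) by three changes.
\begin{enumerate}
\item In the outgoing $g\to gg$ terms, $P_{gg}$ is replaced by the full splitting function, and $\zeta$ by $\zeta'$ with
\begin{equation}\label{eq:zgg}
1/\zeta'=2+\chi_c/\zeta .
\end{equation}
\item In all other terms, $\zeta$ is replaced by $\zeta'$ with
\begin{equation}\label{eq:zp}
1/\zeta'-1/\zm=\chi_c\,\big(1/\zeta-1/\zm\big).
\end{equation}
\item A quark channel is restricted to $u<u_0$, where $u=n\cd p_\ell/(2E_\ell)$ and
\begin{equation}\label{eq:u0}
u_0=\frac{d_B}{8\sqrt S},\qquad d_B=\min_{i\ne k}E_i(1-\cos\theta_{ik}).
\end{equation}
The minimum runs over the massless partons of the Born configuration.
\end{enumerate}
The derivative $\partial_t\zeta'$ includes that of $\chi_c$, which is explicit by Eqns.~(\ref{eq:inv}) and (\ref{eq:E}). These terms have three properties.

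\paragraph{Disjoint supports.} Where $d_c>\bar d_c$, we have $\chi_c=0$. Then every $\zeta'$ is constant and $\D_c=0$. Only the channel with the smallest distance contributes, and it is identified before any mapping is performed.

\paragraph{Fixed end points.} On a ray, $\zeta'$ is continuous and piecewise rational. For $t\to\infty$ it tends to $1/2$ in case 1 and to $\zm$ in case 2. For $t\to0$ it tends to zero, provided the ray starts inside the sector.

For a gluon channel this holds because $d_c\to0$. For a quark channel, $u<u_0$ gives $d_c<d_B/4$ at $t=0$. It also gives $1-\cos\theta_{j\ell}<\frac14(1-\cos\theta_{i\ell})$ for every other massless parton $i$. The triangle inequality for $\sqrt{1-\cos\theta}$ then yields $1-\cos\theta_{ij}\ge\frac14(1-\cos\theta_{i\ell})$, so that $\bar d_c\ge d_B/4>d_c$.

In all cases, therefore, $\int h(\zeta')\,\partial_t\zeta'\,dt=\int h(\zeta')\,d\zeta'$ between fixed limits, even if $\zeta'$ is not monotonic.

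\paragraph{Unchanged limits.} In region (S) of a gluon channel, $d_c/\bar d_c=O(\omega)$. In a collinear region other than outgoing $g\to gg$, we have $d_c=O(\eta^2)$ while $\bar d_c$ stays away from zero. In both cases $\chi_c\simeq1$ and $\zeta'\simeq\zeta$.

For two collinear outgoing gluons, $d_c/\bar d_c=E/\hat E_\ell$. The softer gluon defines the sector, and $\chi_c=1-2z+O(\eta)$. Eqn.~(\ref{eq:zgg}) then gives $\zeta'\simeq z$, so this channel alone supplies the full splitting function. The same relations hold for the derivatives, as shown in Appendix \ref{app:limits}.

\medskip
Appendix \ref{app:int} proves that the first integral in Eqn.~(\ref{eq:nlo}) converges absolutely in both schemes.

\subsection{Integrated subtraction terms}

After the integration over $t$, the direction $n$ enters only through $e^\mu$ and $A\,\omega_R^{-2\eps}$. The latter is homogeneous of degree $2-D$ in $n$, so the angular integral is Lorentz invariant. We perform it in the rest frame of $R$. There $\omega_R$ is the energy of the emitter, and the azimuthal average replaces $e^\mu e^\nu$ by $-g^{\mu\nu}/(2-2\eps)$. This turns $P$ into the spin-averaged kernel $\bar P$.

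Let $u=(1-\cos\vartheta)/2$, where $\vartheta$ is the angle to $\vec p_\ell$ in this frame. Each term contributes
\begin{equation}\label{eq:master}
\frac{\as}{2\pi}\frac{C}{\Gamma(1-\eps)}\Big(\frac{4\pi\mu^2}{s}\Big)^{\eps}
\int du\,[u(1-u)]^{-\eps}\,2A\int d\zeta\,\zeta^{-2\eps}(1-\zeta)^{\nu\eps}\bar P(\zeta)\,\mathcal L(\zeta),
\quad s=\frac{4(p_\ell\cd R)^2}{R^2}.
\end{equation}
In gluon channels we write $s=s_{\ell k}$, which equals $2p_\ell\cd p_k$ if both partons are massless. For a massless emitter $2A=1/u$, and the angular integral is
\begin{equation}
a(\eps)=B(-\eps,1-\eps)=-\frac1\eps\Big(1-\frac{\pi^2}6\eps^2+O(\eps^3)\Big).
\end{equation}
Restricted to $u<u_0$, it is $-u_0^{-\eps}/\eps+O(\eps)$. Quark channels have no soft pole, so there the restriction only changes the scale to $s_\ell=4u_0E_\ell^2$. We put $u_0=1$ in the smooth scheme.

The symmetry factors combine as in \cite{CS}. The sum over the identical choices of a removed parton turns $N_{m+1}$ into the Born symmetry factor. The sum over outgoing $q\bar q$ pairs becomes a sum over Born gluons and $n_f$ flavours.

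\subsubsection{Massless outgoing emitters}

Here $\mathcal L$ is the Born luminosity, and the $\zeta$ integrals are beta functions:
\begin{align}
\V_q&=a(\eps)\,C_F\big[2B(-2\eps,2-\eps)+(1-\eps)B(2-2\eps,1-\eps)\big]\nonumber\\
&=C_F\Big[\frac1{\eps^2}+\frac3{2\eps}+\frac{21}4-\frac{\pi^2}2\Big]+O(\eps),\label{eq:Vq}\\
\V_g&=a(\eps)\,C_A\big[2B(-2\eps,2-\eps)+B(2-2\eps,2-\eps)\big]\nonumber\\
&=C_A\Big[\frac1{\eps^2}+\frac{11}{6\eps}+\frac{67}{12}-\frac{\pi^2}2\Big]+O(\eps),\label{eq:Vg}\\
\V_{q\bar q}&=a(\eps)\,n_fT_R\Big[B(1-2\eps,1-\eps)-\frac{2B(2-2\eps,2-\eps)}{1-\eps}\Big]\nonumber\\
&=-n_fT_R\Big[\frac2{3\eps}+\frac{11}6\Big]+O(\eps).\label{eq:Vqq}
\end{align}
In the sector scheme the full $g\to gg$ kernel is integrated up to $1/2$. After $\zeta\to1-\zeta$ in its second half, this amounts to exchanging the weight $\zeta^{-2\eps}(1-\zeta)^{-\eps}$ for $(1-\zeta)^{-2\eps}\zeta^{-\eps}$ on $\zeta>1/2$. Up to $O(\eps)$, $\V_g$ is thus replaced by $\V_g-C_A\delta_g$, with
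\begin{equation}\label{eq:deltag}
\delta_g=\int_{1/2}^1d\zeta\,\Big[\frac{2(1-\zeta)}\zeta+\zeta(1-\zeta)\Big]\ln\frac\zeta{1-\zeta}
=\frac{\pi^2}6-\frac{11}6\ln2-\frac1{24}.
\end{equation}
We put $\delta_g=0$ in the smooth scheme.

\subsubsection{Massive emitters}

The $\zeta$ integral is $-\T_\ell^2/\eps$, and the angular integral is done in Appendix \ref{app:mass}. Define
\[
\beta=\sqrt{1-\frac{4m_\ell^2}{s_{\ell k}}},\qquad L=\ln\frac{1+\beta}{1-\beta},\qquad v=\sqrt{1-\frac{m_\ell^2m_k^2}{(p_\ell\cd p_k)^2}} .
\]
Then
\begin{equation}\label{eq:VQ}
\V^{\rm mass}_{\ell k}=\T_\ell^2\Big\{\frac1\eps\Big(1-\frac Lv\Big)+\frac L\beta-\frac1v\Big[2\,{\rm Li}_2\Big(\frac{2\beta}{1+\beta}\Big)+\frac{L^2}2\Big]\Big\}+O(\eps).
\end{equation}

\subsubsection{Incoming emitters}

We write the averaged kernels as
\[
\bar P^{a'a}=\delta_{a'a}\frac{2\T_a^2}{1-y}+P^{a'a}_{\rm reg}(y)-\eps\,P_\eps^{a'a}(y)+O(\eps^2).
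\]
From Eqn.~(\ref{eq:Pin}), $P_\eps^{qq}=C_F(1-y)$, $P_\eps^{qg}=C_Fy$, $P_\eps^{gq}=2T_Ry(1-y)$ and $P_\eps^{gg}=0$. The Altarelli-Parisi kernels are
\[
P_{\rm AP}^{a'a}=\delta_{a'a}\Big[\frac{2\T_a^2}{(1-y)_+}+\gamma_a\delta(1-y)\Big]+P_{\rm reg}^{a'a},\qquad
\gamma_q=\frac32C_F,\quad\gamma_g=\frac{11}6C_A-\frac23n_fT_R .
\]
Expanding $(1-y)^{-1-2\eps}$ in distributions gives
\begin{equation}
a(\eps)\Big(\frac{y}{1-y}\Big)^{2\eps}\bar P^{a'a}=\delta_{a'a}\,\delta(1-y)\,\V^{\rm in}_a-\frac1\eps P_{\rm AP}^{a'a}+K^{a'a}+O(\eps),
\end{equation}
where
\begin{align}
\V^{\rm in}_a&=\T_a^2\Big(\frac1{\eps^2}-\frac{\pi^2}6\Big)+\frac{\gamma_a}\eps,\label{eq:Vin}\\
K^{a'a}&=4\T_a^2\,\delta_{a'a}\Big[\Big(\frac{\ln(1-y)}{1-y}\Big)_+-\frac{\ln y}{1-y}\Big]+2P^{a'a}_{\rm reg}\ln\frac{1-y}y+P_\eps^{a'a}.\label{eq:K}
\end{align}
In the normalization of Eqn.~(\ref{eq:master}), $d\sigma^C$ adds $P_{\rm AP}/\eps$ with $s$ replaced by $\mu_F^2$. This leaves $P_{\rm AP}\ln(s/\mu_F^2)$.

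\subsection{Final expressions}

Let $d\hat\sigma^B$ be the Born cross section without the parton density of beam $a$. Then, up to $O(\eps)$,
\begin{align}
\int_1d\sigma^A+d\sigma^C={}&d\sigma^B\otimes I(\eps)\nonumber\\
&+\frac{\as}{2\pi}\sum_{a,a'}\int_0^1\frac{dy}y\,f_{a'}\Big(\frac{x_a}y\Big)\,
d\hat\sigma^B\otimes\big[K^{a'a}(y)+P^{a'a}_{\rm AP}(y)\,\Lambda^{a'a}\big],
\end{align}
where $f(x)=0$ for $x>1$. The logarithms are $\Lambda^{aa}=\sum_{k\ne a}C_{ak}\ln(s_{ak}/\mu_F^2)$, and $\Lambda^{a'a}=\ln(s_a/\mu_F^2)$ for $a'\ne a$. The insertion operator is
\begin{equation}\label{eq:I}
I(\eps)=\frac{\as}{2\pi}\frac1{\Gamma(1-\eps)}\Big[\sum_\ell\sum_{k\ne\ell}C_{\ell k}\Big(\frac{4\pi\mu^2}{s_{\ell k}}\Big)^\eps\V_{\ell k}
+\sum_{\text{outgoing gluons }\ell}\Big(\frac{4\pi\mu^2}{s_\ell}\Big)^\eps\V_{q\bar q}\Big].
\end{equation}
Depending on the emitter, $\V_{\ell k}$ is $\V_q$, $\V_g-C_A\delta_g$, $\V_{\ell k}^{\rm mass}$ or $\V_\ell^{\rm in}$. The poles agree with those of the insertion operators in \cite{CS,CDST}, and so they cancel the poles of $d\sigma^V$. The integrated terms of our two schemes differ only through $u_0$ and $\delta_g$.

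\section{Examples}

In this section all corrections are given in units of $\as/2\pi$ times the Born term, with $\mu^2=\mu_F^2=Q^2$. The first two subsections use the smooth scheme.

\subsection{$\gamma^*\to q\bar q$ and $H\to gg$}

For two massless Born partons and colourless beams, put $\xi_1=u$ and $\xi_2=1-u$. The operator $H$ is then the number $h=u/(1-u)+(1-u)/u$. We find $w=2th$ and $\zeta=1-(1+th)^{-2}=2E/\sqrt{Q^2}$. With $y_{ik}=2\ph_i\cd\ph_k/Q^2$ and $j=3$,
\[
y_{13}=\zeta u,\qquad y_{23}=\zeta(1-u),\qquad dy_{13}\,dy_{23}=\zeta\,d\zeta\,du .
\]

For $\gamma^*\to q\bar qg$, the real density is $C_F[(1-y_{13})^2+(1-y_{23})^2]/(y_{13}y_{23})$. The subtraction term is $C_F[1+(1-\zeta)^2]\,d\zeta\,du/[\zeta u(1-u)]$. Their difference is $-2C_F\zeta\,d\zeta\,du$, which integrates to $-C_F$. The virtual correction is $C_F(-2/\eps^2-3/\eps-8+\pi^2)$, and adding $2\V_q$ leaves $\frac52C_F$. The total is $\frac32C_F$, which is the known factor $1+\as/\pi$.

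For $H\to ggg$ through the effective vertex, the real density is
\[
\frac{C_A}3\,\frac{1+y_{12}^4+y_{13}^4+y_{23}^4}{y_{12}\,y_{13}\,y_{23}}
=\frac{C_A}3\sum_{\rm cyclic}\Big[\frac{2y_{12}}{y_{13}y_{23}}+y_{12}\Big(\frac{y_{13}}{y_{23}}+\frac{y_{23}}{y_{13}}\Big)+\frac83\Big].
\]
Subtracting one channel from each cyclic term leaves $C_A\int d\zeta\,du\,[\frac83\zeta-2\zeta(1-\zeta)]=C_A$. For $H\to q_1g_2\bar q_3$, the density is $2n_fT_R(y_{12}^2+y_{23}^2)/y_{13}$. Its subtracted integral is $2n_fT_R\int d\zeta\,du\,\zeta^2(u-2)=-n_fT_R$.

The virtual correction without the Wilson coefficient is $-2C_A/\eps^2-2\gamma_g/\eps+\pi^2C_A$. Together with $2\V_g+2\V_{q\bar q}$, the total is $\frac{73}6C_A-\frac{14}3n_fT_R$. This is the known factor $1+(\frac{73}4-\frac76n_f)\,\as/\pi$ \cite{IKO}.

\subsection{Drell-Yan production}

For $q\bar q\to Vg$, let $y=Q^2/\Qh^2$, and let $\hat u$ be the angular variable of the gluon in the rest frame of $\Qh$. The real density in $dy\,d\hat u$ is
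\[
C_F\Big[\frac{1+y^2}{(1-y)\,\hat u(1-\hat u)}-2(1-y)\Big].
\]
Each beam has the subtraction term $C_F(1+y^2)\,dy\,du/[(1-y)u]$, where $y=1-\zeta$ and $u$ is measured in the rest frame of $Q$. The two definitions of $y$ agree in the singular limits. Near the beam, the boost between the two frames gives $u\simeq y\hat u$. Imposing a common angular cut and then removing it, we obtain for the inclusive cross section the subtracted real term
\[
2C_F\Big[\frac{1+y^2}{1-y}\ln y-(1-y)\Big].
\]
Adding $2K^{qq}$, $2\V_q^{\rm in}$ and the virtual correction gives
\[
C_F\Big[4(1+y^2)\Big(\frac{\ln(1-y)}{1-y}\Big)_+-2\,\frac{1+y^2}{1-y}\ln y+\Big(\frac{2\pi^2}3-8\Big)\delta(1-y)\Big],
\]
which is the $\overline{\rm MS}$ coefficient function \cite{ESW}.

\subsection{$e^+e^-\to3$ jets}

This is the process treated in \cite{CR}. For the final state $q\bar qgg$, the dipole scheme uses ten mappings and the Nagy-Soper scheme five. Our smooth scheme uses two and our sector scheme one.

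For the Born momenta $q(p_1)\,\bar q(p_2)\,g(p_3)$, let $y_{ik}=s_{ik}/Q^2$. The virtual correction \cite{ERT,CS} is
\[
-\frac{(2C_F-C_A)y_{12}^{-\eps}+C_A(y_{13}^{-\eps}+y_{23}^{-\eps})}{\eps^2}-\frac{2\gamma_q+\gamma_g}\eps+\frac{\pi^2}2(2C_F+C_A)-8C_F+\frac{F_{\rm ERT}}{|\M_3|^2},
\]
where $F_{\rm ERT}$ is the finite function in Eqn.~(2.21) of \cite{ERT}. The colour factors are $-\T_1\cd\T_2=C_F-C_A/2$ and $-\T_1\cd\T_3=-\T_2\cd\T_3=C_A/2$. Adding Eqn.~(\ref{eq:I}) cancels all poles, and the complete three-parton contribution is
\begin{align}
&\frac52C_F+\Big(\frac{67}{12}-\delta_g\Big)C_A-\frac{11}6n_fT_R-\frac32(2C_F-C_A)\ln y_{12}-\frac53C_A\ln(y_{13}y_{23})\nonumber\\
&\qquad+\frac23n_fT_R\ln\big[u_0(1-y_{12})^2\big]+\frac{F_{\rm ERT}}{|\M_3|^2}.
\end{align}
The corresponding expression in \cite{CR} contains five functions that are integrated numerically.

\section{Conclusion and Outlook}

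We have constructed a momentum mapping that covers all singular limits of a given parton and factorizes the phase space exactly. It reduces the number of mappings in a sector-free NLO subtraction from $\sim N^2/2$ to at most $N$. Because the subtraction terms are total derivatives along rays, they can be confined to disjoint sectors. This leaves at most one counter-event and one Born amplitude per real emission event, for any multiplicity. In both schemes the integrated terms are analytic, also for hadron beams and massive particles.

These are statements about the number of evaluations. We have not implemented the schemes numerically, and we make no claim about run times or Monte Carlo variance. A gluon channel still needs $O(N^2)$ colour correlations of its one Born amplitude. Quasi-collinear mass logarithms are not subtracted. Unlike the terms of \cite{CR}, ours are not derived from an existing parton shower. A numerical comparison with other schemes and the use of the mapping for shower matching are natural next steps.

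\appendix

\section{The mapping in the singular limits}\label{app:limits}

We use units with $S=1$, and write $X\asymp Y$ if $X/Y$ is bounded above and below by positive constants. The constants may depend on $m$ and on the compact set of Born configurations.

At most one massless parton can have small $\xi$. If it is an outgoing parton $\ell$, then its mass-shell condition gives
\begin{equation}\label{eq:kl}
\kappa_\ell^2/\xi_\ell=2E_\ell\;n\cd Q\,\big(1+O(\sqrt{\xi_\ell})\big).
\end{equation}
Moreover, $J_0$ is bounded below. With a hadron beam this is clear from Eqn.~(\ref{eq:omega}). Otherwise there are two outgoing massless partons $\ell,k$, and $\ip\kappa\kappa\ge2p_\ell\cd p_k/(\xi_\ell+\xi_k)$. Together with Eqn.~(\ref{eq:kl}) and $\ip\kappa\kappa\le Q^2$, this shows that
\begin{equation}\label{eq:J0}
J_0\asymp r_{\max}.
\end{equation}
We also note that $\sum_k\xi_k/\rho_k=1-O(t)$, since $r_k\xi_k\le1$.

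\paragraph{Region (S).} By Eqn.~(\ref{eq:J0}), every $tr$ and the norm of $tH$ are $O(\omega)$. Thus $\xh_a-x_a$ and $(\kh_i-\kappa_i)/\sqrt{\xi_i}$ are $O(\omega)$, and $J\simeq J_0$. The momenta are Lipschitz functions of these variables, and $n\cd\ph_i/n\cd p_i=n\cd\Qh/n\cd Q$ for outgoing $i$. The spectral theorem gives $\ip\kappa\kappa-\ip\kh\kh\simeq2t\ip{\kappa}{H\kappa}$. Eqn.~(\ref{eq:E}) then gives $E\simeq\omega$.

\paragraph{Region (F).} All weights except $r_\ell$ are bounded, and $|\kappa_\ell|\asymp\sqrt{\xi_\ell}\le\eta$. Since $1-1/\rho_\ell\le z$, we have $t=\xi_\ell(\rho_\ell-1)\le z\eta^2$ and $b=O(z\eta)$. Eqn.~(\ref{eq:inv}) gives
\[
\kh_\ell=\frac{\kappa_\ell+O(z\eta|\kappa_\ell|)}{\rho_\ell},\qquad
\frac{\kh_i-\kappa_i}{\sqrt{\xi_i}}=O(z\eta)\quad(i\ne\ell),\qquad\xh_a-x_a=O(z\eta^2).
\]
By Eqns.~(\ref{eq:E}) and (\ref{eq:kl}), it follows that $E\simeq zE_\ell$.

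Next, $\xi_\ell/|\kh_\ell|\asymp\eta$. Therefore $\ph_{\ell\perp}\simeq p_{\ell\perp}/\rho_\ell$, which fixes the azimuth and gives $\hat E_\ell\simeq E_\ell/\rho_\ell^2$ and $\theta_{j\ell}\asymp\eta$.

Finally, $r_\ell/\rho_\ell\ge\eta^{-2}$, so the term $i=\ell$ dominates both $G$ and $J_0$. We obtain $J_0\simeq2E_\ell r_\ell$ and $J\simeq2E_\ell r_\ell\,\rho_\ell^{1-D}$. Since $\partial_tz=2r_\ell/\rho_\ell^3$, these are the stated relations.

\paragraph{Region (I).} All weights except $r_a$ are bounded, so every other variable changes by $O(t)$. This is smaller by a factor $O(\eta)$ than $\xh_a-x_a\asymp t/(t+\xi_a)$. Eqn.~(\ref{eq:E}) therefore gives $E\simeq E_a(\xh_a-x_a)/x_a$, and hence $\Qh-\ph_j=Q+O(\eta)$.

The term of beam $a$ in $G$ is of order $1/(t+\xi_a)$ and dominates. Hence $J_0\simeq E_a(1-x_a)r_a$ and $J\simeq J_0/(1+x_atr_a)^2$. With $y=(1+x_atr_a)/\rho_a$, these are the stated relations.

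\paragraph{Derivatives.} Along a ray, the energies, the scalar products and $\zeta$ are rational in $t$. Their estimates above remain valid for complex $t'$ with $|t'-t|\le t/2$, because $|1+t'r|\asymp1+tr$. By Cauchy's estimate, the relative errors keep their order when $t\partial_t$ is applied to them. The same then holds for $\chi_c$, which is piecewise a rational function of these quantities.

In Eqn.~(\ref{eq:zp}), $t\partial_t\ln(1/\zeta-1/\zm)$ lies between $-2$ and $-1$. In Eqn.~(\ref{eq:zgg}), $t\partial_t\ln\zeta\asymp1$ in the parts of (S) and (F) that lie in the sector. So $\partial_t\zeta'\simeq\partial_t\zeta$ in the singular regions inside the sector.

\paragraph{Singular real events lie in these regions.} We rewrite Eqn.~(\ref{eq:E}) as
\begin{equation}\label{eq:pos}
2E\;n\cd\Qh=(\Qh^2-Q^2)+2t\ip{\kh}{H\kh}+t^2\ip{H\kh}{H\kh},
\end{equation}
where all three terms are non-negative.
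\begin{itemize}
\item Let $j$ be soft. The argument for Eqn.~(\ref{eq:J0}) bounds the first two terms below by a constant times $\min(1,tr_{\max})$. Hence $tr_{\max}=O(E)$.
\item Let $j$ be at a small angle $\theta$ to an outgoing $\ell$. Then $\xi_\ell\asymp\hat E_\ell\theta^2$ and $|(H\kh)_\ell|\asymp1/\theta$. The last term gives $t=O(\theta\sqrt{\xi_\ell})$. Hence $\eta=O(\theta)$, and the other momenta move by $O(\theta)$.
\item Let $j$ be at a small angle $\theta$ to beam $a$. Then $Q^2\ge(\Qh-\ph_j)^2$ and Eqn.~(\ref{eq:map}) give $t=O(\theta^2/(1-\xh_a))$.
\end{itemize}

\section{Integrability of the subtracted real emission}\label{app:int}

Fix a small $\delta$, and define the singular regions by $\omega<\delta$ or $\eta<\delta$. On a ray, $\zeta'$ consists of a bounded number of rational pieces of bounded degree. Its total variation on any interval is therefore at most a constant times its range there. So the fact that $\zeta'$ need not be monotonic only affects constants.

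\paragraph{Outside the singular regions.} By the last paragraph of Appendix \ref{app:limits}, the real term is singular there only for $\theta^2\gtrsim\delta(1-\xh_a)$ with $\xh_a\to1$. This leaves an integrable factor $|\ln(1-\xh_a)|$.

In the variables $(n,\zeta)$, a subtraction term can be singular only through the pole $d\xi_\ell/\xi_\ell$ of $A$. For $\xi_\ell\to0$ with $\eta\ge\delta$, Eqn.~(\ref{eq:zeta}) gives $\zm-\zeta=O(\xi_\ell)$. The kernels are bounded at $\zm$, so this compensates the pole. The same holds for Eqn.~(\ref{eq:zp}), where $\zeta\le\zeta'\le\zm$.

The terms (\ref{eq:zgg}) vanish in this domain. Indeed, $t\gtrsim\sqrt{\xi_\ell}$ and $\ip\kappa\kappa\ge2t\,\kh_\ell^2/\xi_\ell^2$ imply $\hat E_\ell\to0$. The energy $E$ stays away from zero, because $E\,n\cd\Qh$ increases with $t$. The other massless partons stay at a finite angle from $n$, because their $\xi_i$ are fixed. The channel of gluon $\ell$ then has a smaller distance than that of $j$, and $\chi_c=0$.

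\paragraph{Inside the singular regions.} Away from the collinear directions, the subtracted integrand is $O(\omega)\,d\Omega_n\,d\omega/\omega$, which is integrable.

Near a collinear direction $\ell$, we use the soft limit where $\omega<\eta$ and the collinear limit where $\omega>\eta$. For a gluon pair we work in the variables of the softer gluon; the channel of the harder one has no soft pole there. Where $\omega>\eta$, the terms with other emitters have bounded $A$. Their integral along a ray is $O(|\ln\xi_\ell|)$, which is integrable over the angle. By Sections \ref{sec:gen} and \ref{sec:limits}, the remainder is bounded by a constant times
\[
\min(\zeta,\eta)\,\frac{d\zeta}\zeta\,\frac{d\xi_\ell}{\xi_\ell}.
\]
In (F) we have $\zeta\simeq z$ and $d\xi_\ell/\xi_\ell=2\,d\eta/\eta$ at fixed $z$, so this is integrable. In (I), the part $\sqrt{\xi_a}$ of $\eta$ is treated in the same way. The part $t$ contributes at most a constant times $\int d\xi_a\ln(1+\delta/\xi_a)<\infty$.

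\paragraph{End points and regulator.} The condition $x_a<1$ was used only through the factors $1-x_a$ in $J_0$, $G$, $\zeta$ and $\xh_a-x_a$. The constants therefore grow at most as a power of $1/(1-x_a)$. Choosing $\delta$ as a sufficiently high power of $\min_a(1-x_a)$ keeps the contribution of the singular regions bounded. Outside them, each term is separately bounded by a power of $|\ln\delta|$, which is integrable in $x_a$.

For small $\eps\ne0$, the bounds acquire only powers of order $\eps$ of the small variables. By dominated convergence we may set $\eps=0$ under the integral.

\section{Angular integrals for massive emitters}\label{app:mass}

In the rest frame of $R$ we have $n\cd p_\ell=\omega_R(1-\beta)(1+\lambda u)$, with $\lambda=2\beta/(1-\beta)$. Using $p_\ell\cd p_k/p_\ell\cd R=\beta/v$, we find
\[
2A=\frac1v\,\frac\lambda{1+\lambda u}-\frac{1+\lambda}{(1+\lambda u)^2}.
\]
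Since $\ln(1+\lambda)=L$, the two integrals are, up to $O(\eps^2)$,
\begin{align*}
\int_0^1du\,\frac{\lambda\,[u(1-u)]^{-\eps}}{1+\lambda u}&=L-\eps\,{\rm Li}_2(-\lambda)+\eps\,{\rm Li}_2\Big(\frac\lambda{1+\lambda}\Big)
=L+\eps\Big[2\,{\rm Li}_2\Big(\frac{2\beta}{1+\beta}\Big)+\frac{L^2}2\Big],\\
\int_0^1du\,\frac{(1+\lambda)\,[u(1-u)]^{-\eps}}{(1+\lambda u)^2}&=1+\eps\,\frac L\beta .
\end{align*}
Combining them and multiplying by $-\T_\ell^2/\eps$ gives Eqn.~(\ref{eq:VQ}).

\section{Note on the minimal number of mappings}\label{app:bound}

Consider $N$ outgoing gluons. We say that a mapping \emph{covers} the pair $\{i,k\}$ if two conditions hold.
\begin{itemize}
\item In each of the limits $i$ soft, $k$ soft and $i\parallel k$, at generic kinematics, it returns the surviving momenta with a fixed assignment to the Born labels.
\item The collinear assignment agrees with both soft assignments, so that the limits commute.
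\end{itemize}
The dipole and Nagy-Soper mappings each cover one pair, and the antenna mapping covers two.

\emph{The pairs covered by one mapping form a graph without cycles.} Suppose that $i_1,\dots,i_s$ is a cycle with $s\ge3$. Let $\alpha$ be the Born label of $i_2$ when $i_1$ is soft. Passing through the collinear limit $\{i_1,i_2\}$, we see that $i_1$ has the label $\alpha$ when $i_2$ is soft. The pairs $\{i_2,i_3\},\dots,\{i_{s-1},i_s\}$ do not involve $i_1$, so it still has this label when $i_s$ is soft. The pair $\{i_s,i_1\}$ then gives $i_s$ the label $\alpha$ when $i_1$ is soft. Hence $i_s=i_2$, a contradiction.

One mapping thus covers at most $N-1$ of the $N(N-1)/2$ pairs. Any scheme in which each pair is covered by some mapping needs at least $N/2$ mappings.

Each $\pi_j$ attains the maximum of $N-1$ pairs. In view of (S) and (F), it remains to check the limit in which another gluon $\ell$ becomes soft. For a generic direction of $\ell$, the vector $(H\kh)_\ell$ has a finite nonzero limit, so Eqn.~(\ref{eq:pos}) gives $t=O(\sqrt{\xi_\ell})\to0$. All momenta other than $p_\ell$ are then unchanged, and $p_\ell\to\ph_j$ by momentum conservation.

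The smooth scheme is therefore within a factor of two of the bound. The sector scheme is not subject to it, because it changes mapping inside each $g\to gg$ collinear limit, at equal energies.

\begin{thebibliography}{99}
\bibitem{CS} S.~Catani and M.~H.~Seymour, Nucl.\ Phys.\ B485 (1997) 291, hep-ph/9605323.
\bibitem{CDST} S.~Catani, S.~Dittmaier, M.~H.~Seymour and Z.~Tr\'ocs\'anyi, Nucl.\ Phys.\ B627 (2002) 189, hep-ph/0201036.
\bibitem{CKR} C.-H.~Chung, M.~Kr\"amer and T.~Robens, JHEP 06 (2011) 144, arXiv:1012.4948.
\bibitem{NS} Z.~Nagy and D.~E.~Soper, JHEP 09 (2007) 114, arXiv:0706.0017.
\bibitem{CR} C.-H.~Chung and T.~Robens, \emph{Nagy-Soper subtraction scheme for multiparton final states}, arXiv:1209.1569.
\bibitem{BCKW} G.~Bevilacqua, M.~Czakon, M.~Kubocz and M.~Worek, arXiv:1308.5605.
\bibitem{Somogyi} G.~Somogyi, arXiv:0903.1218.
\bibitem{LASS} G.~Bertolotti, P.~Torrielli, S.~Uccirati and M.~Zaro, arXiv:2209.09123.
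\bibitem{Alaric} F.~Herren, S.~H\"oche, F.~Krauss, D.~Reichelt and M.~Sch\"onherr, arXiv:2208.06057.
\bibitem{Kosower} D.~A.~Kosower, Phys.\ Rev.\ D57 (1998) 5410, hep-ph/9710213.
\bibitem{FGM} E.~Fox, N.~Glover and M.~Marcoli, arXiv:2410.12904.
\bibitem{DDL} V.~Del Duca, N.~Deutschmann and S.~Lionetti, arXiv:1910.01024.
\bibitem{FKS} S.~Frixione, Z.~Kunszt and A.~Signer, Nucl.\ Phys.\ B467 (1996) 399, hep-ph/9512328.
\bibitem{MadFKS} R.~Frederix, S.~Frixione, F.~Maltoni and T.~Stelzer, arXiv:0908.4272.
\bibitem{Caletti} S.~Caletti, S.~Ferrario Ravasio, A.~Gavardi, D.~Lombardi and M.~Rocco, arXiv:2612.31506.
\bibitem{GSW} W.~T.~Giele, G.~C.~Stavenga and J.~Winter, arXiv:1106.5045.
\bibitem{HLLW} W.~He, X.~Liu, Y.~Liu and Z.~Wang, arXiv:2609.36007.
\bibitem{P2B} M.~Cacciari, F.~A.~Dreyer, A.~Karlberg, G.~P.~Salam and G.~Zanderighi, arXiv:1506.02660.
\bibitem{LB} G.~P.~Lepage and S.~J.~Brodsky, Phys.\ Rev.\ D22 (1980) 2157.
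\bibitem{NT} Z.~Nagy and Z.~Tr\'ocs\'anyi, Phys.\ Rev.\ D59 (1999) 014020, hep-ph/9806317.
\bibitem{CM} X.~Chen and M.~Marcoli, arXiv:2507.12537.
\bibitem{IKO} T.~Inami, T.~Kubota and Y.~Okada, Z.\ Phys.\ C18 (1983) 69.
\bibitem{ESW} R.~K.~Ellis, W.~J.~Stirling and B.~R.~Webber, \emph{QCD and Collider Physics}, Cambridge University Press (1996).
\bibitem{ERT} R.~K.~Ellis, D.~A.~Ross and A.~E.~Terrano, Nucl.\ Phys.\ B178 (1981) 421.
\end{thebibliography}

\end{document}
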